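# Anomaly Fluctuation Theorem for Quantum Coherence without Quasiprobabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The change of quantum coherence under an arbitrary channel was recently shown to obey a fluctuation theorem (FT) with complex trajectory weights and a complex anomaly. Because the weights are not probabilities, the associated Jensen bound is guaranteed only above a dimension-dependent threshold. We construct an anomaly FT with true probabilities whose mean is exactly the coherence change. Its anomaly is real, bounded, and determined by the same two output states, with the harmonic mean of the populations replaced by their logarithmic mean. The FT gives sharp bounds on the mean and the tail of coherence growth in every dimension, with no threshold. These results imply the earlier Jensen bound and determine the best bound obtainable from the real part of the earlier anomaly. Under natural assumptions, both the stochastic coherence and the anomaly are unique. The construction extends to convex resource theories, including entanglement.

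---

*Introduction—*Coherence is a basic quantum resource, commonly quantified by a relative entropy [1]. Entropic quantities in nonequilibrium physics obey fluctuation theorems (FTs) [2]. Much of the strength of an FT comes from the positivity of its weights, which turns a single identity into a second law and an exponential bound on its violations [3].

Earlier FTs involving coherence fall into two groups. Those in the first use probabilities. They describe battery-assisted free transformations of pure states [4], treat coherence as a correction to thermodynamic entropy production [5], or replace the usual relative entropy by another divergence [6]. Those in the second keep the usual relative entropy for general states and channels, at the cost of quasiprobability weights [7–9].

The closest result is that of Zhang, Shi, Wang, and Yang [9]. Using Kirkwood-Dirac (KD) weights, they found $\langle e^{\Delta c}\rangle=1+A_{\mathcal C}$ with a complex anomaly $A_{\mathcal C}$. They proved the Jensen-type bound $\Delta\mathcal C\le\ln(1+\operatorname{Re}A_{\mathcal C})$ under the condition $\operatorname{Re}A_{\mathcal C}\ge d-2$, where $d$ is the dimension. That bound can never exclude a coherence gain below $\ln(d-1)$, while the trivial bound is $\ln d$. Their other bound on $\Delta\mathcal C$ requires the negativity of the full KD distribution. It is natural to ask whether general coherence dynamics needs quasiprobabilities at all.

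In this Letter, we show that it does not. We define the stochastic coherence through optimal tests between a state and its dephased version, and obtain an FT with nonnegative weights and a real anomaly. We derive threshold-free bounds and compare them with the Jensen-type bound of Ref. [9]. We then prove that our two departures from that work, in the stochastic variable and in the anomaly, are both forced by positivity. Finally, we treat other resources and the Jaynes-Cummings model.

*Anomaly FT with true probabilities—*Let $\mathcal E$ be a completely positive trace-preserving map with a finite-dimensional input and an output of dimension $d\ge2$. Let $\mathcal D$ denote dephasing in the reference basis. For an input state $\rho$, write

$$\rho'=\mathcal E(\rho),\qquad \delta=\mathcal D(\rho),\qquad \delta'=\mathcal D(\rho'),\qquad \sigma'=\mathcal E(\delta).$$

The coherence is $\mathcal C(\rho)=\operatorname{Tr}\rho(\ln\rho-\ln\delta)$, and $\Delta\mathcal C=\mathcal C(\rho')-\mathcal C(\rho)$. The initial and final populations are $p_x$ and $p'_x$.

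Reference [9] assigns to $\rho=\sum_n r_n\Pi_n$ the stochastic coherence $\ln(r_n/p_x)$. Its single-time law is the Nussbaum-Szkoła distribution $r_n\langle x|\Pi_n|x\rangle$ [10]. For full-rank $\delta'$, the resulting anomaly is

$$A_{\mathcal C}=\sum_{x\ne y}\frac{\rho'_{xy}\sigma'_{yx}}{p'_x}.\tag{1}$$

We use a different variable. Let $T_\lambda$ project onto the strictly positive eigenspace of $\rho-\lambda\delta$. This is the Neyman-Pearson test of $\rho$ against $\delta$. Define the stochastic coherence $c$ by

$$\Pr(e^{c}>\lambda)=\operatorname{Tr}(\rho T_\lambda),\qquad\lambda\ge0,\tag{2}$$

and define $T'_\lambda$ and $c'$ in the same way from $(\rho',\delta')$.

Equation (2) is the information spectrum [11], studied as a probability law by Liu, Hirche, and Cheng [12]. Frenkel's formula [13] gives $\langle c\rangle=\mathcal C(\rho)$. If $[\rho,\delta]=0$, it is the distribution of the observable $\ln\rho-\ln\delta$ and agrees with the choice of Ref. [9]. Schmitt [14] has compared such laws for a pair of states and its image under a map, which corresponds here to $\sigma'=\delta'$. Coherence can grow only when $\sigma'\ne\delta'$, and then three generally noncommuting output states are involved.

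A trajectory is a pair $(c,c')$, with $\Delta c=c'-c$. Let $c(v)$ and $c'(v)$, for $0<v<1$, be the nonincreasing quantile functions of the two laws. We define a probability distribution $P_w$ by mixing the two extremal (Fréchet-Hoeffding) couplings. Draw $v$ uniformly and take

$$(c,c')=\begin{cases}\big(c(v),\,c'(v)\big)&\text{with probability }1-w,\\ \big(c(1-v),\,c'(v)\big)&\text{with probability }w.\end{cases}\tag{3}$$

Every $P_w$ has the correct marginals, so $\langle\Delta c\rangle=\Delta\mathcal C$. We define the anomaly by

$$A=\operatorname{Tr}(\sigma'X')-1,\qquad X'=\int_0^\infty(\delta'+s)^{-1}\rho'(\delta'+s)^{-1}\,\mathrm ds.\tag{4}$$

*Theorem 1—Let $\nu$ be the weight of $\delta$ outside the support of $\rho$. For every $\rho$ and $\mathcal E$, there is $w\in[0,1]$ such that*

$$\langle e^{\Delta c}\rangle_{P_w}=1+A-\Lambda,\qquad 0\le\Lambda\le\nu d.\tag{5}$$

*In particular, $\langle e^{\Delta c}\rangle_{P_w}=1+A$ whenever $\rho$ is full rank or incoherent. If $\delta'$ is full rank, then*

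$$A=\sum_{x\ne y}\frac{\rho'_{xy}\sigma'_{yx}}{L_{xy}},\qquad L_{xy}=\frac{p'_x-p'_y}{\ln p'_x-\ln p'_y},\tag{6}$$

*with $L_{xy}=p'_x$ for equal populations.*

All proofs are in the Supplementary Material (SM) below. The core of Theorem 1 is the two-sided inequality

$$M_0\le1+A\le M_1+\nu d,\qquad M_w=\langle e^{\Delta c}\rangle_{P_w}.\tag{7}$$

For $\nu=0$, one takes $w=(1+A-M_0)/(M_1-M_0)$, or any $w$ if $M_0=M_1$. At fixed endpoints, $P_w$ is then affine in the channel.

The term $\Lambda$ plays the role of absolute irreversibility [15] and cannot be omitted. For example, dephasing a maximally coherent qubit gives $A=0$, while $\Delta c=-\ln2$ with certainty.

The marginals of $P_w$ are measurable, with one binary measurement for each $\lambda$, and $1+A$ is the expectation of the observable $X'$ in $\sigma'$. The joint law is a classical model of the process, not the record of two successive measurements. It is nonlinear in $\rho$, so it does not conflict with the no-go theorem of Ref. [16]. It is also not unique. The bounds below hold for every joint law with the same marginals that satisfies Eq. (5).

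*Anomaly-free mechanisms—*The real part of Eq. (1) is Eq. (6) with $L_{xy}$ replaced by the harmonic mean $H_{xy}=2p'_xp'_y/(p'_x+p'_y)$. One has $H_{xy}\le L_{xy}$, with equality only for equal populations. The difference matters when a population is small: $A_{\mathcal C}$ is unbounded at fixed $d$, whereas $A$ is bounded.

*Corollary 2—If $\delta'$ is full rank, then $-1<A\le d-1$ and*

$$|A|\le\sqrt{\mathcal C(\sigma')}\,\min\left\{\sqrt{d(d-1)},\ \frac{\sqrt{\mathcal C(\rho')}}{\min_xp'_x}\right\}.\tag{8}$$

*Hence $A=0$ if the output is incoherent or the channel is maximally incoherent.*

Both anomaly-free mechanisms of Ref. [9] therefore survive. Since $\mathcal C(\sigma')$ is at most the cohering power of the channel, a weakly cohering channel has a small anomaly however small the final populations are.

*Bounds on coherence change—*With nonnegative weights, the classical consequences of an FT apply without further conditions.

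*Theorem 3—Let $Y=\Delta c-\ln(1+A)$ and $Y_+=\max(Y,0)$. For every state and channel, and all $s,k,\lambda>0$,*

$$\Delta\mathcal C\le\ln(1+A)-\tfrac12\langle Y_+^2\rangle,\tag{9}$$

$$\Pr(Y\ge s)\le e^{-s},\tag{10}$$

$$\operatorname{Tr}(\rho'T'_{k\lambda})\le\operatorname{Tr}(\rho T_\lambda)+\frac{1+A}{k}.\tag{11}$$

*For each $d$, the equality $\Delta\mathcal C=\ln(1+A)$ is attained at every rational value of $1+A$ in $(0,d]$, and Eq. (10) can be approached arbitrarily closely.*

Thus coherence can grow only if $A>0$, in any dimension. Equation (11) contains only Born probabilities and $A$, so it can be tested without reference to a joint law.

The bare inequality $\Delta\mathcal C\le\ln(1+A)$ can also be derived from data processing and Lieb's triple-matrix inequality, following the Lieb-Ruskai argument [17]. The FT adds control of the distribution. The next result relates the two anomalies.

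*Theorem 4—Let $\delta'$ be full rank, and define $\kappa\in(0,1]$ by $\kappa^{-1}=1+\frac1{d-1}\sum_{x<y}(L_{xy}/H_{xy}-1)$. For every value of $A_{\mathcal C}$,*

$$\Delta\mathcal C\le\ln(1+A)\le\ln\big[d-1+\kappa\,(\operatorname{Re}A_{\mathcal C}-d+2)\big].\tag{12}$$

*Moreover, over all such processes with output dimension $d$ and any input dimension,*

$$\sup_{\operatorname{Re}A_{\mathcal C}\le a}\Delta\mathcal C=\begin{cases}\ln(d-1),&a\le d-2,\\ \ln(1+a),&d-2\le a\le d-1,\\ \ln d,&a\ge d-1.\end{cases}\tag{13}$$

For $\operatorname{Re}A_{\mathcal C}\ge d-2$, Eq. (12) implies Theorem 3 of Ref. [9]. It is strictly stronger whenever $\operatorname{Re}A_{\mathcal C}>d-2$ and the final populations are not uniform. Below the threshold, Eq. (13) shows that even an arbitrarily negative $\operatorname{Re}A_{\mathcal C}$ allows a gain close to $\ln(d-1)$. The negativity-corrected bound of Ref. [9] uses data beyond the two output states, and we claim no ordering with it.

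*Uniqueness of the FT—*One might hope to obtain positive weights while keeping either the variable or the anomaly of Ref. [9]. Neither is possible.

*Theorem 5—Assign to every finite-dimensional state $\rho$ a probability law $\mu_\rho$ with mean $\mathcal C(\rho)$, equal to the distribution of $\ln\rho-\ln\delta$ in $\rho$ whenever $[\rho,\delta]=0$. Let $W(\rho')$ be Hermitian with zero diagonal, and continuous on the states with full-rank $\delta'$. Suppose that every process with full-rank $\delta'$ admits a joint probability with marginals $\mu_\rho$ and $\mu_{\rho'}$ such that*

$$\langle e^{\Delta c}\rangle\le1+\operatorname{Tr}[W(\rho')\sigma'].\tag{14}$$

*Then $\operatorname{Tr}[W(\rho')\sigma']=A$, and $\mu_\rho$ is the law (2) for every $\rho$.*

The hypothesis on $W$ covers every real anomaly that is linear in the off-diagonal part of $\sigma'$ with coefficients continuous in $\rho'$. This includes $\operatorname{Re}A_{\mathcal C}$. The Nussbaum-Szkoła law meets the hypotheses on $\mu_\rho$, but differs from Eq. (2) whenever $[\rho,\delta]\ne0$ (see the SM). The failure of positivity in Ref. [9] therefore cannot be repaired by reweighting its trajectories at fixed marginals.

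*Other quantum resources—*Consider compact convex sets of free input and output states, each containing a full-rank state. Let $\delta$ and $\delta'$ now be free states closest to $\rho$ and $\rho'$ in relative entropy, so that $\mathcal C$ becomes the relative entropy of the resource. Keep $\sigma'=\mathcal E(\delta)$ and Eqs. (2)–(4). The generalized robustness $R(\sigma')$ is the least $r$ such that $\sigma'\le(1+r)\omega$ for some free $\omega$.

*Theorem 6—Equations (5) and (9)–(11) remain valid, with $d$ in Eq. (5) replaced by any $\lambda_*$ satisfying $\rho'\le\lambda_*\delta'$. In addition, $A\le R(\sigma')$. Every channel that preserves the free states therefore satisfies $A\le0$ and $\Pr(\Delta c\ge s)\le e^{-s}$.*

This covers asymmetry, an extension proposed in Ref. [9]. It also covers magic, and the relative entropy of entanglement of mixed states under local operations and classical communication.

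*Coherence transfer in the Jaynes-Cummings model—*We revisit the example of Ref. [9]. An atom in $|g\rangle$ interacts resonantly, for an angle $\theta$, with a field supported on $\{|0\rangle,|1\rangle\}$. The field has mean photon number $0<\bar n<1$ and visibility $0<\eta\le1$. The atomic output has

$$p_e=1-p_g=\bar n\sin^2\theta,\qquad|\rho'_{ge}|^2=\eta^2\bar n(1-\bar n)\sin^2\theta.$$

The input is incoherent, so $c=0$, $\sigma'=\rho'$, and $\Lambda=0$. The joint law is unique in this case. For $\sin\theta\neq0$, the two anomalies are

$$A=2|\rho'_{ge}|^2\,\frac{\ln(p_g/p_e)}{p_g-p_e},\qquad A_{\mathcal C}=\frac{\eta^2(1-\bar n)}{p_g},\tag{15}$$

and they satisfy

$$A/2\le\Delta\mathcal C\le\ln(1+A)\le\ln(1+A_{\mathcal C}).\tag{16}$$

The lower bound is elementary and is proved in the SM. Related estimates appear in Ref. [18].

Since $\ln(1+A)\le A$, our bound is within a factor of two of the transferred coherence for all parameters. The earlier bound is not within any constant factor. As $\theta\to0$, both $A$ and $\Delta\mathcal C$ vanish as $\theta^2\ln(1/\theta)$, while $A_{\mathcal C}\to\eta^2(1-\bar n)>0$.

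*Conclusion and outlook—*General coherence dynamics obeys an anomaly FT with true probabilities. Under the assumptions of Theorem 5, positivity selects the information spectrum as the stochastic coherence and the logarithmic mean as the weight in the anomaly. The resulting bounds need no threshold, control the tail as well as the mean, and extend to convex resource theories. Open problems include selecting the joint law by a physical principle and treating infinite-dimensional systems.

---

## Supplementary Material

### S1. The single-time law

Let $\rho$ and $\delta$ be states with $\operatorname{supp}\rho\subseteq\operatorname{supp}\delta$. Put

$$F(\lambda)=\operatorname{Tr}\rho T_\lambda,\qquad G(\lambda)=\operatorname{Tr}\delta T_\lambda,$$

$$h(\lambda)=\max_{0\le T\le I}\operatorname{Tr}T(\rho-\lambda\delta)=F(\lambda)-\lambda G(\lambda).$$

We use two known identities, applied on the support of $\delta$. The first is Frenkel's formula [13]:

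$$\begin{aligned}\operatorname{Tr}\rho(\ln\rho-\ln\delta)&=\int_1^\infty\left[\frac{\operatorname{Tr}(\rho-\lambda\delta)_+}{\lambda}+\frac{\operatorname{Tr}(\delta-\lambda\rho)_+}{\lambda^2}\right]\mathrm d\lambda\\&=\int_0^\infty\frac{h(\lambda)-(1-\lambda)_+}{\lambda}\,\mathrm d\lambda.\end{aligned}\tag{S1}$$

The last line follows by substituting $\lambda\to1/\lambda$ in the second term. The other identity is the operator layer cake theorem [19]:

$$\int_0^\infty T_\lambda\,\mathrm d\lambda=\int_0^\infty(\delta+s)^{-1}\rho(\delta+s)^{-1}\,\mathrm ds.\tag{S2}$$

The rest of this section is known [12,14] and is derived for completeness.

The ordered eigenvalues of $\rho-\lambda\delta$ are continuous and nonincreasing in $\lambda$. Hence $T_\lambda$ is right-continuous, and it vanishes for large $\lambda$ by the support condition. The function $h$ is convex with subgradient $-G$. So $G$ is nonincreasing and $h(\lambda)=\int_\lambda^\infty G$.

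Let $q$ be the measure on $(0,\infty)$ with $q((\lambda,\infty))=G(\lambda)$. By Fubini's theorem,

$$F(\lambda)=\lambda G(\lambda)+\int_\lambda^\infty G=\int_{(\lambda,\infty)}t\,q(\mathrm dt).$$

Since $F(0)=1$, Eq. (2) defines a probability law, namely $t\,q(\mathrm dt)$ for $t=e^c$. It follows that

$$\langle e^{-c}\rangle=G(0)=1-\nu,\qquad h(\lambda)=\big\langle(1-\lambda e^{-c})_+\big\rangle.\tag{S3}$$

For real $c$, one has $\int_0^\infty[(1-\lambda e^{-c})_+-(1-\lambda)_+]\,\mathrm d\lambda/\lambda=c$. The integrand has the sign of $c$, and $c$ is bounded above. We may therefore average under the integral, and Eq. (S1) gives $\langle c\rangle=\operatorname{Tr}\rho(\ln\rho-\ln\delta)$.

*Lemma (Neyman-Pearson)—If $0\le T\le I$ and $u=\operatorname{Tr}\rho T$, then*

$$\int_0^ue^{-c(v)}\,\mathrm dv\le\operatorname{Tr}\delta T\le\nu+\int_0^ue^{-c(1-v)}\,\mathrm dv.\tag{S4}$$

*Proof.* For $0<u<1$, choose $\lambda=e^{c(u)}$. Since $c(v)$ is nonincreasing, Eq. (S3) gives

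$$u-\lambda\operatorname{Tr}\delta T\le h(\lambda)=u-\lambda\int_0^ue^{-c(v)}\,\mathrm dv.$$

This is the lower bound. The case $u=0$ is trivial, and $u=1$ follows by using $tT$ with $t\uparrow1$. For the upper bound, apply the lower bound to $I-T$ and use $\int_0^1e^{-c(v)}\mathrm dv=1-\nu$. ∎

### S2. Proofs of Theorem 1 and Corollary 2

Pull the output test back to the input by setting $T=\mathcal E^\dagger(T'_\lambda)$. The adjoint map is positive and unital, so $0\le T\le I$. Moreover,

$$\operatorname{Tr}\rho T=\operatorname{Tr}\rho'T'_\lambda=:u_\lambda,\qquad\operatorname{Tr}\delta T=\operatorname{Tr}\sigma'T'_\lambda.$$

The lemma gives

$$\int_0^{u_\lambda}e^{-c(v)}\,\mathrm dv\le\operatorname{Tr}\sigma'T'_\lambda\le\nu+\int_0^{u_\lambda}e^{-c(1-v)}\,\mathrm dv.\tag{S5}$$

The set $\{v:e^{c'(v)}>\lambda\}$ is an interval with endpoints $0$ and $u_\lambda$. For any measurable $f\ge0$, Tonelli's theorem therefore yields

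$$\int_0^\infty\mathrm d\lambda\int_0^{u_\lambda}f(v)\,\mathrm dv=\int_0^1e^{c'(v)}f(v)\,\mathrm dv.\tag{S6}$$

The pinching inequality $\rho'\le d\,\delta'$ shows that $T'_\lambda=0$ for $\lambda\ge d$. Integrate Eq. (S5) over $0<\lambda<d$. By Eq. (S6), the outer expressions become $M_0$ and $\nu d+M_1$. By Eq. (S2), the middle one becomes $\operatorname{Tr}\sigma'X'=1+A$. This proves Eq. (7).

Now $M_w=(1-w)M_0+wM_1$. If $1+A\le M_1$, some $w\in[0,1]$ gives $M_w=1+A$, and $\Lambda=0$. Otherwise take $w=1$ and $\Lambda=1+A-M_1\le\nu d$. This proves Eq. (5).

For full-rank $\delta'$, the integral in Eq. (4) gives $X'_{xy}=\rho'_{xy}/L_{xy}$ and $X'_{xx}=1$. Equation (6) follows. ∎

For Corollary 2, first note that $1+A\ge M_0>0$. The matrix $X'$ is positive semidefinite with unit diagonal. Hence $X'\le dI$, which gives $A\le d-1$, and $|X'_{xy}|\le1$. Also $|X'_{xy}|\le|\rho'_{xy}|/\min_zp'_z$.

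A traceless Hermitian matrix $Z$ obeys $\|Z\|_2^2\le\frac12\|Z\|_1^2$. Pinsker's inequality then gives $\|\omega-\mathcal D\omega\|_2^2\le\mathcal C(\omega)$ for every state $\omega$. Inserting these estimates into

$$|A|\le\|X'-I\|_2\,\|\sigma'-\mathcal D\sigma'\|_2$$

proves Eq. (8). ∎

### S3. Proof of Theorem 3

Theorem 1 gives $\langle e^Y\rangle\le1$. Averaging $e^Y\ge1+Y+Y_+^2/2$ proves Eq. (9), and Markov's inequality proves Eq. (10). The event $e^{c'}>k\lambda$ implies $e^c>\lambda$ or $e^{\Delta c}>k$. The latter has probability at most $(1+A)/k$, which proves Eq. (11).

For sharpness, let $\phi$ project onto the uniform superposition of the $d$ output levels. Given $0\le T\le I$, define the channel

$$\mathcal M_T(\omega)=\operatorname{Tr}(T\omega)\,\phi+\operatorname{Tr}[(I-T)\omega]\,\frac{I-\phi}{d-1}.$$

Its outputs have uniform populations, so $X'=d\rho'$. With $u=\operatorname{Tr}\rho T$ and $b=\operatorname{Tr}\delta T$,

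$$1+A=1+A_{\mathcal C}=d\,ub+\frac d{d-1}(1-u)(1-b).\tag{S7}$$

In input dimension $N$, let $\Pi$ project onto $m$ Fourier basis vectors. All its diagonal entries equal $m/N$. For $\rho=\Pi/m$ and $\mathcal E=\mathcal M_\Pi$, we have $u=1$, $b=m/N$, and $\rho'=\phi$. Hence

$$1+A=1+A_{\mathcal C}=\frac{md}{N},\qquad\Delta\mathcal C=\ln\frac{md}{N}.\tag{S8}$$

These values exhaust the rationals in $(0,d]$.

For the tail bound, take $m=N-1$ and $\rho=u\Pi/m+(1-u)(I-\Pi)$ with $u=e^{-s}m/N$. Let the channel always output $I/d$. Then $A=0$ and $c'=0$, while $c=-s$ with probability $u$. This probability tends to $e^{-s}$ as $N\to\infty$. ∎

### S4. Proof of Theorem 4

Set $\tau_{xy}=X'_{xy}\sigma'_{yx}$. By the Schur product theorem, $\tau\ge0$. Also $\operatorname{Tr}\tau=1$ and $\sum_{x,y}\tau_{xy}=1+A$. Write $\tau$ as the Gram matrix of vectors $\xi_x$.

Fix $x\ne y$. Apply the Cauchy-Schwarz inequality to the $d-1$ vectors consisting of $\xi_x+\xi_y$ and the remaining $\xi_z$:

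$$1+A=\Big\|\sum_z\xi_z\Big\|^2\le(d-1)(1+2\operatorname{Re}\tau_{xy}).$$

Thus $2\operatorname{Re}\tau_{xy}\ge(A-d+2)/(d-1)$ for every pair. Since $L_{xy}\ge H_{xy}$,

$$\operatorname{Re}A_{\mathcal C}-A=\sum_{x<y}2\operatorname{Re}\tau_{xy}\left(\frac{L_{xy}}{H_{xy}}-1\right)\ge(\kappa^{-1}-1)(A-d+2).$$

Rearranging gives $A-d+2\le\kappa(\operatorname{Re}A_{\mathcal C}-d+2)$. Together with Eq. (9), this proves Eq. (12).

Equation (12) and $\Delta\mathcal C\le\ln d$ give the upper bounds in Eq. (13). For $a>d-2$, they are approached by the family (S8).

For $a\le d-2$, let $|\chi\rangle$ be the uniform superposition of levels $1,\dots,d-1$. Fix $0<\alpha<\pi/4$ and put $\vartheta=\alpha-\epsilon$ with small $\epsilon>0$. Take the input $\cos\alpha|1\rangle+\sin\alpha|2\rangle$ and a unitary channel with

$$U|1\rangle=\cos\vartheta|\chi\rangle-\sin\vartheta|d\rangle,\qquad U|2\rangle=\sin\vartheta|\chi\rangle+\cos\vartheta|d\rangle.$$

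The output is $|\psi'\rangle=\cos\epsilon|\chi\rangle+\sin\epsilon|d\rangle$, and $\langle\chi|\sigma'|d\rangle=-\frac12\cos2\alpha\sin2\vartheta$. As $\epsilon\downarrow0$,

$$1+A_{\mathcal C}=\langle\psi'|\sigma'(\delta')^{-1}|\psi'\rangle=\cot\epsilon\,\langle\chi|\sigma'|d\rangle+O(1)\to-\infty.$$

In the same limit, $\mathcal C(\rho')\to\ln(d-1)$. The input coherence is the binary entropy of $\sin^2\alpha$, which vanishes as $\alpha\to0$. The supremum is therefore $\ln(d-1)$. ∎

### S5. Proof of Theorem 5

*The anomaly.* Since $y\le e^y-1$, Eq. (14) implies $\Delta\mathcal C\le\operatorname{Tr}[W(\rho')\sigma']$.

Fix $\rho'$ with distinct nonzero populations and a Hermitian matrix $K$. Take the input $\rho=e^{itK}\rho'e^{-itK}$ and the channel $\mathcal E(\omega)=e^{-itK}\omega e^{itK}$. The output is $\rho'$ for all $t$, and

$$\delta=\delta'+it\,\mathcal D([K,\rho'])+O(t^2),\qquad\sigma'=\delta-it[K,\delta']+O(t^2).$$

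The states $\rho$ and $\rho'$ have equal entropy, and $W=W(\rho')$ has zero diagonal. Consequently,

$$\Delta\mathcal C=-it\operatorname{Tr}\big(K[\ln\delta',\rho']\big)+O(t^2),$$

$$\operatorname{Tr}(W\sigma')=-it\operatorname{Tr}\big(K[\delta',W]\big)+O(t^2).$$

The inequality holds for both signs of $t$ and every $K$. Hence $[\delta',W]=[\ln\delta',\rho']$, that is, $W_{xy}=\rho'_{xy}/L_{xy}$ for $x\ne y$. Continuity extends this to equal populations. Thus $\operatorname{Tr}(W\sigma')=A$.

*The law.* Fix $\rho$. Let $\tilde c(v)$ be the nonincreasing quantile function of $\mu_\rho$, and put $B(u)=\int_0^ue^{-\tilde c(v)}\mathrm dv$. This is the smallest possible integral of $e^{-\tilde c}$ over an event of probability at least $u$.

Take $0\le T\le I$ with $u=\operatorname{Tr}\rho T>0$ and $b=\operatorname{Tr}\delta T$, and apply $\mathcal M_T$. The output commutes with $\delta'=I/d$. By hypothesis, $e^{c'}=ud$ with probability at least $u$. Equations (14) and (S7) then give

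$$ud\,B(u)\le\langle e^{\Delta c}\rangle\le ud\,b+2.$$

Letting $d\to\infty$ shows that $B(\operatorname{Tr}\rho T)\le\operatorname{Tr}\delta T$. This also holds trivially when $u=0$.

Now choose $T=T_\lambda$ and integrate over $\lambda$, as in Eq. (S6):

$$\int_0^1e^{c(v)-\tilde c(v)}\,\mathrm dv=\int_0^\infty B(F(\lambda))\,\mathrm d\lambda\le\int_0^\infty G(\lambda)\,\mathrm d\lambda=h(0)=1.$$

Both laws have mean $\mathcal C(\rho)$, so $y=c-\tilde c$ integrates to zero. Hence $\int_0^1(e^y-1-y)\,\mathrm dv\le0$. The integrand is positive unless $y=0$, so $\tilde c=c$ almost everywhere. ∎

To compare with Ref. [9], form the means $H_{xy}$ and $L_{xy}$ from the nonzero populations of $\rho$. The Nussbaum-Szkoła law has $\langle e^c\rangle=\sum_{x,y}|\rho_{xy}|^2/H_{xy}$. By Eq. (S2), the law (2) has $\langle e^c\rangle=\sum_{x,y}|\rho_{xy}|^2/L_{xy}$. These differ unless $[\rho,\delta]=0$.

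### S6. Proof of Theorem 6

The relative entropies are finite, so the support condition of Sec. S1 holds for both pairs. The proofs of Eqs. (5) and (9)–(11) used no other property of $\delta$ and $\delta'$, apart from $\rho'\le d\,\delta'$. That inequality is now replaced by $\rho'\le\lambda_*\delta'$.

It remains to show that $\operatorname{Tr}\omega X'\le1$ for every free $\omega$. This is the known optimality condition for the closest free state [20]. We give a proof that allows singular $\delta'$.

Put $Z=\omega-\delta'$, $\delta_t=\delta'+tZ$, and $J_t=(\delta_t+s)^{-1}$, with $0<t\le1/2$. The state $\delta_t$ is free. Optimality of $\delta'$ and the resolvent identity give

$$0\ge\operatorname{Tr}\rho'(\ln\delta_t-\ln\delta')=t\operatorname{Tr}ZX'-t^2\int_0^\infty\operatorname{Tr}(J_0\rho'J_0\,ZJ_tZ)\,\mathrm ds.$$

Let $\gamma>0$ be a lower bound on the nonzero eigenvalues of $\delta'$ and of $\omega+\delta'$. We have $\delta_t\ge t(\omega+\delta')$, and $Z$ is supported on the support of $\omega+\delta'$. The integrand therefore lies between $0$ and $\|Z\|_\infty^2(\gamma+s)^{-2}(t\gamma+s)^{-1}$, so the integral is $O(\ln(1/t))$.

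Dividing by $t$ and letting $t\to0$ gives $\operatorname{Tr}\omega X'\le\operatorname{Tr}\delta'X'=1$. Since $X'\ge0$, the inequality $\sigma'\le(1+r)\omega$ implies $A\le r$. ∎

### S7. Proof of Eq. (16)

The upper bounds are Eq. (12) with $d=2$ and $A_{\mathcal C}\ge0$.

A qubit with Bloch length $r$ has entropy $\ln2-f(r^2)$, where $f(y)=\sum_{j\ge1}y^j/[2j(2j-1)]$ is convex. Put $z=p_g-p_e$, so that $r^2=z^2+4|\rho'_{ge}|^2$. Then

$$\Delta\mathcal C=f(r^2)-f(z^2)\ge4|\rho'_{ge}|^2f'(z^2)=2|\rho'_{ge}|^2\,\frac{\operatorname{artanh}z}{z}=\frac A2.\qquad∎$$
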